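# The coarse Gallai conjecture holds with linear radius and (2+ε)k balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph and $A\subseteq V(G)$, and suppose $G$ has no $k$ $A$-paths pairwise at distance at least $d$. We prove that $5k-5$ balls of radius $3d$ meet all $A$-paths. This settles the coarse Gallai conjecture; the best previous radius for general graphs was $256^kd$. We then prove a coarse version of Gallai's min–max formula. It implies that $(2+\varepsilon)(k-1)$ balls of radius $O_\varepsilon(d)$ suffice, and that the optimal number $2k-2$ suffices with radius $O_k(d)$. Finally, we show that the exact min–max formula fails if the radius must be independent of $k$.

## 1. Introduction

Graphs are finite, and paths are identified with their vertex sets when convenient. An *$A$-path* is a path with two distinct ends in $A$. Two vertex sets are *$\rho$-far* if their distance in $G$ is at least $\rho$. We write $B(X,R)$ for the set of vertices at distance at most $R$ from $X$, and $\nu_d=\nu_d(G,A)$ for the maximum number of pairwise $d$-far $A$-paths.

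Gallai [5] proved that if $\nu_1<k$, then $2k-2$ vertices meet all $A$-paths. The following coarse version is Conjecture 3 in [2], and is attributed to Geelen in [6, 7].

**Conjecture.** There are functions $f,g$ such that whenever $\nu_d<k$, some $f(k)$ balls of radius $g(d)$ meet all $A$-paths.

The best previous results I know of are these.

- Distel, Giocanti, Hodor, Legrand-Duchesne and Micek [2] proved that $4k-4$ balls of radius $256^kd$ suffice. They asked whether the conjecture holds with $g$ linear, and suggested that $f(k)=2k-2$ may be possible.
- Hickingbotham and Joret [6] proved the case $d=2$, with $4k-4$ balls of radius $4$, or $78k-78$ balls of radius $1$. This case had been announced by Albrechtsen, Knappe and Wollan (see [2]).
- Liu [7] proved the conjecture for proper minor-closed classes, with radius linear in $d$.

We prove the conjecture for all graphs, with both functions linear.

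**Theorem 1.** If $\nu_d<k$, there are sets $X\subseteq V(G)$ and $A_0\subseteq A$ with $|X|\le 2k-2$ and $|A_0|\le 3k-3$ such that every $A$-path avoiding $B(X,3d)$ has both ends in $A_0$. In particular, $5k-5$ balls of radius $3d$ meet all $A$-paths.

To reduce the number of balls, define
$$\mu_R=\min_{X\subseteq V(G)}\Big(|X|+\sum_C\Big\lfloor \frac{|A\cap C|}{2}\Big\rfloor\Big),$$
where $C$ ranges over the components of $G-B(X,R)$. Gallai's min–max formula [5] states that $\nu_1=\mu_0$. Clearly $\nu_{2R+1}\le\mu_R$. We prove a converse.

**Theorem 2.**

(a) For every $\varepsilon\in(0,1]$ there is an integer $C_\varepsilon$ such that $\mu_{C_\varepsilon d}\le(1+\varepsilon)\nu_d$ for all $G,A,d$.

(b) If $\nu_d<k$, then $\mu_R\le\nu_d$ for $R=2\cdot320^{2k^2}d$.

**Corollary 3.** If $\nu_d<k$, then all $A$-paths can be met by

(a) at most $(2+\varepsilon)(k-1)$ balls of radius $C_{\varepsilon/2}\,d$, for every $\varepsilon\in(0,1]$;

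(b) at most $2k-2$ balls of radius $2\cdot320^{2k^2}d$.

The number $2k-2$ is optimal for any radius $R$. Indeed, replace each edge of $K_{2k-1}$ by a path of length $2R+1$, and let $A$ be the set of original vertices. The subdivided edges met by one ball share an end, so $2k-2$ balls are needed.

Theorem 2(a) is false for $\varepsilon=0$, and the radius in Theorem 2(b) must depend on $k$:

**Theorem 4.** For every integer $R\ge0$ there are $G$ and $A$ with $\nu_3<2^{2R+1}\le\mu_R$.

Theorem 4 concerns only the min–max formula. Whether exactly $2k-2$ balls of radius $O(d)$ always meet all $A$-paths is not decided here.

Our results also improve Theorem 2 of [2], which concerns *$d$-coarse* $A$-paths, those whose ends are $d$-far. Let $A_1$ be a maximal set of pairwise $d$-far vertices of $A$. Every $A_1$-path is $d$-coarse, and for every $2d$-coarse $A$-path $P$, the set $B(P,d)$ contains an $A_1$-path. So if there are no $k$ pairwise $d$-far $d$-coarse $A$-paths, then $5k-5$ balls of radius $4d$ meet all $2d$-coarse $A$-paths. Corollary 3 transfers in the same way.

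**Sources of ideas.** Theorem 1 is an extremal argument in the tradition of the frame technique [1, 2]. Theorem 2 adapts Edmonds' blossom algorithm [3], growing many small alternating trees in rounds, as in approximate matching algorithms such as [4]. The construction for Theorem 4 is inspired by the binary-tree example of Nguyen, Scott and Seymour [8]. The only external result used in the proofs is the Tripod Lemma of [2], stated in Section 4.

## 2. Preliminaries

Distances are always measured in $G$.

**Pendant paths.** Given an integer $L\ge1$, form $G'$ by attaching a new path of length $L$ at each vertex of $A$. Let $A'$ be the set of new ends, and let $\pi:V(G')\to V(G)$ collapse the new paths. Then $\nu_d(G',A')\le\nu_d(G,A)$.

The map $\pi$ does not increase distances. So an $A$-path avoiding $B_G(\pi(X),R)$ extends to an $A'$-path avoiding $B_{G'}(X,R)$. Hence Theorem 1 for $(G',A')$ implies Theorem 1 for $(G,A)$. Since $t\mapsto\lfloor t/2\rfloor$ is superadditive, we also get $\mu_R(G,A)\le\mu_R(G',A')$.

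Thus, in proving Theorems 1 and 2, we may assume that *every vertex of $A$ is the tip of its own pendant path, of any prescribed length*.

**Jumps.** An *$s$-jump* is a pair $uv$ of vertices at distance $2s$, together with a chosen shortest $u$–$v$ path. The middle vertex of this path is the *midpoint*. The subpaths from $u$ and from $v$ to the midpoint are the *halves starting at* $u$ and at $v$. A family of $s$-jumps is *spread* if its midpoints are pairwise at distance more than $2s$. Jumps in a spread family have no common ends.

**Lemma 5.** Let $J$ be a spread family of $s$-jumps, and let $S,S'$ be $2s$-far. Add to each of $S,S'$ some halves of jumps of $J$ that start in that set, with no jump contributing to both. Then the resulting sets are $s$-far.

*Proof.* Take a vertex $p$ from the first resulting set and $p'$ from the second. They are within distance $s$ of $S$ and $S'$ respectively, so we are done if $p\in S$ or $p'\in S'$. Otherwise they lie on halves of different jumps, at distances $t,t'$ from the starts of those halves. Comparing the starts gives $\operatorname{dist}(p,p')\ge 2s-t-t'$. Comparing the midpoints gives $\operatorname{dist}(p,p')\ge 2s-(s-t)-(s-t')=t+t'$. Add the two inequalities. ∎

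## 3. Proof of Theorem 1

We may assume that the vertices of $A$ are pairwise $2d$-far. A *configuration* consists of:

- pairwise $2d$-far connected sets $T_a\ni a$, one for each $a\in A$;
- a graph $F$ on vertex set $A$ whose components are paths with at most three vertices;
- a spread family of $d$-jumps, one for each edge $ab$ of $F$, with one end in $T_a$ and the other in $T_b$.

Taking $T_a=\{a\}$ and $F$ edgeless gives a configuration. Choose one that maximises the number of non-isolated vertices of $F$ and, subject to this, minimises
$$\sum_{b:\ \deg_F(b)=2}|T_b|. \tag{$*$}$$
Let $X$ be the set of midpoints and $A_0$ the set of non-isolated vertices of $F$.

Choose an edge $ab$ in each nontrivial component of $F$. The union of $T_a$, $T_b$ and the two halves of its jump contains an $A$-path. By Lemma 5 these paths are pairwise $d$-far. So $F$ has at most $k-1$ nontrivial components, which gives $|X|\le2k-2$ and $|A_0|\le3k-3$.

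Suppose an $A$-path $P$ avoids $B(X,3d)$ and has an end $a\notin A_0$. The set $W=\bigcup_{c\ne a}T_c$ contains the other end of $P$ and is $2d$-far from $a$. Let $w$ be the first vertex of $P$, starting from $a$, at distance exactly $2d$ from $W$. Choose $b\neq a$ and $y\in T_b$ with $\operatorname{dist}(w,y)=2d$.

Replace $T_a$ by the subpath $aPw$, which is $2d$-far from $W$. Add the edge $ab$ to $F$, with jump $wy$. The new midpoint is within distance $d$ of $P$, so the jumps remain spread. There are three cases.

1. *The old component of $b$ had at most two vertices.* We have a configuration with more non-isolated vertices.
2. *The vertex $b$ was an end of a three-vertex component.* Delete the old edge at $b$. This leaves two disjoint edges, and again there are more non-isolated vertices.
3. *The vertex $b$ had degree $2$.* Three jumps now end at distinct vertices of $T_b$. Delete from $T_b$ a leaf $v\ne b$ of one of its spanning trees. Delete one of the three edges at $b$, choosing the one whose jump ends at $v$ if there is one. We obtain a configuration with the original number of non-isolated vertices and a smaller value of $(*)$.

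Each case contradicts our choice. ∎

## 4. Coarse alternating trees

In Sections 4 and 5 we fix an integer $D$ and assume that every vertex of $A$ is the tip of a pendant path of length $D$.

Let $G^+$ be a graph obtained from $G$ by adding edges; later these will be jumps. *Connected* now means connected in $G^+$, and *$G$-connected* means connected in $G$. Distances are still measured in $G$.

Let $K$ be a vertex set with $2j+1$ designated elements of $A\cap K$, called its *terminals*. A *$\rho$-linkage* of $K$ is a family $L_0,\dots,L_j$ of pairwise $\rho$-far connected subsets of $K$ such that $L_0$ contains one terminal and every other member contains two. We call $L_0$ the *free set*. The linkage *reaches* a set $S$ if $L_0$ meets $S$ and all other members are $\rho$-far from $S$. In particular, it reaches every vertex of $L_0$.

**Definition.** Take an abstract tree whose two colour classes are called *blobs* and *hubs*, in which every hub has degree $3$. A single blob is allowed. Subdivide each edge twice, to obtain a path

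$$\text{blob — outer arm — inner arm — hub.}$$

A *$\rho$-tree* $\mathcal T$ assigns to each node a subset of $V(G)$, which we identify with the node, so that the following hold.

- **(T1)** Distinct non-adjacent nodes are $\rho$-far.
- **(T2)** Hubs and arms are $G$-connected, and each inner arm meets both its neighbours. Each hub has a designated *centre* $c$ such that the hub and its six arms lie in $B(c,D)$.
- **(T3)** Each blob $K$ has an odd number of terminals. Every vertex of $K$, and every outer arm adjacent to $K$, is reached by some $\rho$-linkage of $K$.

Let $V(\mathcal T)$ be the union of the nodes; its terminals are those of the blobs. If there are $h$ hubs, then there are $2h+1$ blobs, and so $2j+1$ terminals for some $j\ge h$. The *value* of $\mathcal T$ is $j$, and its *weight* is $2j-h$.

**Lemma 6.** Every $\rho$-linkage of a blob $K_0$ of a $\rho$-tree $\mathcal T$ extends to a $\rho$-linkage of $V(\mathcal T)$ with the same free set. If the former reaches an outer arm adjacent to $K_0$, so does the latter.

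*Proof.* Root the tree at $K_0$. In each other blob choose a linkage reaching its parent outer arm. For each hub, unite the hub, its four arms leading away from the root, and the free sets of the two blobs at the ends of these arms. This gives a connected set with two terminals. Keep the linkage of $K_0$ and all non-free members of the other linkages.

The two arms on the root side of each hub are unused. Hence two pieces belonging to different resulting sets either lie in distinct non-adjacent nodes, or belong to one linkage, or are an outer arm and a non-free member of a linkage reaching it. In each case they are $\rho$-far. Finally, no new member uses an outer arm adjacent to $K_0$ or a neighbour of such an arm, so (T1) gives the last assertion. ∎

**Lemma 7 (blossoms).** Suppose $u,v$ lie in different blobs of a $\rho$-tree and are adjacent in $G^+$. Then some subtree containing both blobs can be merged into a single blob, giving a $\rho$-tree with the same vertices and terminals and fewer hubs.

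*Proof.* Let $\mathcal S$ consist of the hubs on the path between the two blobs, all their arms, and the blobs adjacent to those arms. This is a $\rho$-tree. Replace it by the single blob $V(\mathcal S)$. Conditions (T1) and (T2) are inherited. We check (T3) for the new blob.

By Lemma 6 applied to $\mathcal S$, we can reach every vertex of a blob of $\mathcal S$, and every outer arm of $\mathcal S$. By (T1), the same construction reaches every outer arm adjacent to $\mathcal S$. Adding a reached outer arm of $\mathcal S$ to the free set reaches all its vertices.

It remains to reach the vertices of a hub $Z$ of $\mathcal S$ and of its inner arms. Deleting $Z$ and its six arms splits $\mathcal S$ into a $\rho$-tree containing $u$, a $\rho$-tree containing $v$, and a single blob $K$. By Lemma 6, take linkages of the first two reaching $u$ and $v$, and unite their free sets using the edge $uv$. Take a linkage of $K$ reaching its outer arm towards $Z$. Add that arm, $Z$, and all three inner arms of $Z$ to its free set. By (T1), together these sets form the required linkage. ∎

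For the next two lemmas and Section 5, let $s$ be a positive integer with $320s\le D$, and put
$$r=2s,\qquad \alpha=40r,\qquad \rho=4\alpha=320s.$$

**Lemma 8.** Replacing every blob $K$ of a $\rho$-tree by $K^*=B(K,\alpha)$, with the same terminals, gives an $r$-tree, called its *thickening*. It remains an $r$-tree if we add to one blob $K^*$ a *tail*: a path $Q$ of $G$ that starts in $K^*$, is $\alpha$-far from $K$, and is $r$-far from all other nodes of the thickening.

*Proof.* Condition (T1) holds as $\rho-2\alpha\ge r$, and (T2) is unchanged. The old linkages still reach the outer arms.

Let $u\in K^*$. Take a shortest path $S$ from $u$ to $K$, ending at $u'$, and a $\rho$-linkage of $K$ reaching $u'$. A vertex of $S$ at distance $t$ from $u'$ is at distance at least $\max(t,\rho-t)\ge r$ from each non-free member. So adding $S$ to the free set gives an $r$-linkage reaching $u$. If $u$ is the start of $Q$, we may add $Q$ as well, since $Q$ is $\alpha$-far from $K$. ∎

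**Tripod Lemma** [2]. Let $\ell,\lambda$ be positive integers and $Q$ a connected subgraph of $G$. Let $v_1,v_2,v_3$ be pairwise $2\lambda$-far vertices with $\ell\le\operatorname{dist}(v_i,Q)\le\lambda$. Then $G$ has connected subgraphs $Z,P_1,P_2,P_3$ such that:

- each $P_i$ contains $v_i$, meets $Z$, and lies in $B(v_i,\lambda-\ell-1)\cup B(Q,\ell)$;
- $P_1,P_2,P_3$ are pairwise $\ell$-far;
- $Z$ has radius at most $\lfloor1.5\ell\rfloor$ and lies in $B(Q,2\ell-1)$.

**Lemma 9.** Let $E$ be an $A$-path of $G$ with ends $a,b$, and let $\operatorname{dist}(y,E)=\alpha$. Then $B(E,\alpha)$ contains a hub, six arms and three blobs $K_a\ni a$, $K_b\ni b$, $K_y\ni y$ that satisfy (T2), and (T1) with distance $r$. Moreover, each of these blobs is $G$-connected and meets its outer arm.

*Proof.* Put $\ell=5r$, so $\alpha=8\ell$. Let $y=y_0,\dots,y_{8\ell}$ be a shortest path from $y$ to $E$. As $E$ begins and ends with pendant paths of length $D$, the vertex $y_{8\ell}$ is not among its first or last $3\ell$ vertices. Obtain $Q$ from $E$ by deleting those $6\ell$ vertices and adding the path $y_{5\ell},\dots,y_{8\ell}$. Then $Q$ is $G$-connected and lies in $B(E,3\ell)$.

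The vertices $a,b,y_{2\ell}$ are pairwise $6\ell$-far, and each is at distance exactly $3\ell$ from $Q$. Apply the Tripod Lemma to them with $\lambda=3\ell$. Then add $y_0,\dots,y_{2\ell}$ to $P_3$. These vertices are $3\ell$-far from $Q$ and $6\ell$-far from $a$ and $b$, so the $P_i$ remain pairwise $\ell$-far. We have $P_i\subseteq B(E,8\ell)$ and $Z\subseteq B(E,5\ell)$, and each of $a,b,y$ is $\ell$-far from $Z$.

Let $Z$ be the hub. In each $P_i$, follow a path from $a$, $b$ or $y$ towards $Z$, stopping at the first vertex at distance $2r$ from $Z$. This path is the blob. From its last vertex take a shortest path to $Z$. Its first $r$ edges form the outer arm and its last $r$ edges the inner arm.

Within each branch, including $Z$, non-adjacent nodes are $r$-far by construction. The blob and arms of branch $i$ lie in $B(P_i,2r)$, so different branches are at distance at least $\ell-4r=r$. The hub and arms lie in $B(Z,2r)\subseteq B(E,\alpha)$, and in a ball of radius $1.5\ell+2r\le D$. ∎

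## 5. One round of the search

A *$\rho$-forest* $\mathcal F$ is a family of pairwise $\rho$-far objects. Each object is either a $\rho$-tree with respect to $G^+=G$, or an $A$-path of $G$, whose terminals are its two ends. Define:

- $\operatorname{val}(\mathcal F)$, the number of paths plus the total value of the trees;
- $\operatorname{wt}(\mathcal F)$, the total weight of the trees;
- $\operatorname{lost}(\mathcal F)$, the number of *lost* vertices of $A$, those that are not terminals of any object.

By Lemma 6 and the definitions,
$$\operatorname{val}(\mathcal F)\le\nu_\rho,\qquad 0\le\operatorname{wt}(\mathcal F)\le2\operatorname{val}(\mathcal F).$$

**Proposition 10.** Let $320s\le D$, let $i\ge1$, and let $\mathcal F$ be a $320s$-forest whose trees have value at most $i-1$. Then there are an $s$-forest $\mathcal F'$, whose trees have value at most $i$, and integers $g,m\ge0$ such that

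1. $\operatorname{val}(\mathcal F')=\operatorname{val}(\mathcal F)+g$;
2. $\operatorname{lost}(\mathcal F')\le\operatorname{lost}(\mathcal F)+5ig$;
3. $\operatorname{wt}(\mathcal F')\ge\operatorname{wt}(\mathcal F)+m-14i^2g$;
4. $\mu_{2D}\le\operatorname{val}(\mathcal F')+\operatorname{lost}(\mathcal F')+3im+26i^2g$.

*Proof.* We run a process in which the separation $r=2s$ never decreases.

### States

A state has a spread family $J$ of $s$-jumps, and $G^+$ is $G$ with these jumps added as edges. It also has a family of pairwise $r$-far objects of three types.

- A *zone* is a set $B(E,\alpha)$, where $E$ is a path of $\mathcal F$. Its terminals are the ends of $E$.
- A *tree* is an $r$-tree. It is *fresh* (the thickening of a tree of $\mathcal F$), *parked* (such a thickening with a tail), or *improved* (produced by step B or G below).
- A *core* is a connected set with one or two terminals.

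Each parked tree is parked at one core, to which the end of its tail is joined by a *parking jump*. A core with two terminals has at most one parked tree, and a core with one terminal has exactly two. Every other jump has both ends in one core or in one blob of an improved tree. Each improved tree contains exactly one jump.

The value of a state is the number of zones and cores plus the total value of the trees. Initially $J=\emptyset$, and the objects are the zones and thickenings obtained from $\mathcal F$. They are $r$-far because $\rho-2\alpha\ge r$.

We use three operations.

- To *dissolve* a tree at a vertex $w$ of one of its blobs, replace it by an $r$-linkage reaching $w$, using Lemma 6. The non-free members become cores. The use of the free set is specified each time.
- To *release* a parked tree, delete its tail and parking jump, making it fresh again.
- To *repair* a core that is left with one terminal and one parked tree, dissolve that tree at the end of its tail and add the free set to the core. The former parking jump keeps the core connected. The core now has two terminals, and the value is unchanged.

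A non-parking jump is deleted as soon as its ends no longer lie in a single object.

### Steps

Let $X$ consist of the centres of all current hubs and the midpoints of all current jumps. Suppose that $G-B(X,2D)$ has a path $P$ from a terminal of a blob $K^*=B(K,\alpha)$ of a fresh tree $\mathcal T$ to a terminal of a zone, a core or another blob. Then we make a step as follows.

By (T2), $P$ is $r$-far from all hubs and arms. Let $W$ be the union of all zones, all cores, and all blobs other than $K^*$. This set is $r$-far from $K^*$ and contains the last vertex of $P$. Let $w$ be the first vertex of $P$ at distance $r$ from $W$, and choose $y\in W$ with $\operatorname{dist}(w,y)=r$. Let $u$ be the last vertex of $P$, up to and including $w$, that lies in $K^*$. Put $Q=uPw$. Then $Q$ is $r$-far from $W$.

The vertex $u$ has a $G$-neighbour outside $K^*$: the next vertex of $Q$ if $u\ne w$, and the next vertex on a shortest path to $y$ otherwise. So $Q$ is $\alpha$-far from $K$, and is a tail. Add $Q$ to $K^*$, using Lemma 8, and add the jump $wy$. Its midpoint is at distance more than $2D-s\ge2s$ from $X$, so $J$ stays spread. There are four cases.

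**B (blossom): $y$ lies in another blob of $\mathcal T$.** Apply Lemma 7 and call the resulting tree improved. Its value is unchanged and its weight has increased.

**G (grow): $y$ lies in a zone $B(E,\alpha)$.** Since $w$ is $r$-far from the zone and $\operatorname{dist}(w,y)=r$, we have $\operatorname{dist}(y,E)=\alpha$. Replace the zone by the structure from Lemma 9, with $a,b$ as the terminals of $K_a,K_b$. Attach it to $\mathcal T$ by merging $K_y$ with $K^*\cup Q$.

The new nodes lie in the zone, so they are $r$-far from the old nodes and from $Q$. This gives (T1), and (T2) is clear. For (T3), take a linkage of $K^*\cup Q$ reaching $w$ and add $K_y$ to its free set. This reaches the new outer arm and every vertex of $K_y$. The blobs $K_a,K_b$ have the linkages $\{K_a\},\{K_b\}$.

Call the resulting $r$-tree improved. Its value and weight have both increased by one. The value of the state is unchanged, as one zone has gone.

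**A (augment): $y$ lies in a blob of another tree $\mathcal T'$.** Dissolve $\mathcal T$ at $w$ and $\mathcal T'$ at $y$. The two free sets, joined by $wy$, form a new core. If $\mathcal T'$ was parked, delete its parking jump and repair its core if necessary. The value of the state increases by one.

**P (park): $y$ lies in a core $C$.** Park $\mathcal T$ at $C$.

- If $C$ now has two terminals and two parked trees, declare one of its terminals lost.
- If $C$ now has one terminal and three parked trees, their parking jumps end at distinct vertices of $C$. Delete from $C$ a leaf $v$ of a spanning tree of $C$, with $v$ different from the terminal. Release one of the three trees, choosing the one whose jump ends at $v$ if there is one.

The value is unchanged.

Every step produces a state. Steps B, G and A decrease the number of trees that are fresh or parked, and step P preserves that number. Any run of consecutive P steps is finite, since each either shrinks a core or raises its number of parked trees to one or two. So the process terminates.

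### Counting

Let $g$ be the number of A steps, and $m$ the number of improved trees in the final state. All trees have value at most $i$ throughout.

An A step dissolves at most three trees, creates at most $3i+1\le4i$ cores, and repairs at most one core. So there are at most $4ig$ cores and $8ig$ parked trees. A core loses at most one terminal per creation or repair, so at most $5ig$ terminals become lost.

An A step puts at most two jumps inside cores: the jump $wy$, and either the jump of an improved $\mathcal T'$ or the jump used in a repair. Therefore
$$|J|\le m+8ig+2g\le m+10ig.$$

We bound $\mu_{2D}$ using the final set $X$. No step is possible. Hence a component of $G-B(X,2D)$ containing a terminal of a blob of a fresh tree contains no terminal from outside that blob. So $|X|+\sum_C\lfloor|A\cap C|/2\rfloor$ is at most the sum of the following contributions.

- Each jump and each lost vertex contributes $1$.
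- Each zone or core contributes at most $1$, namely $1/2$ per terminal.
- A fresh tree with value $j$ and $h$ hubs has $2h+1$ blobs, each with an odd number of terminals. It contributes $h+\frac{(2j+1)-(2h+1)}2=j$.
- Any other tree with value $j$ and $h$ hubs contributes $h+j+\frac12\le j+2i$.

Thus $\mu_{2D}$ exceeds the value of the final state plus the number of lost vertices by at most
$$m+10ig+2i(m+8ig)\le3im+26i^2g. \tag{$**$}$$

### Producing $\mathcal F'$

At each core that has parked trees, release one and then repair the core if necessary. Now no tree is parked and every core has two terminals. The value and the lost vertices are unchanged.

In total, at most $3g+4ig\le7ig$ trees have been dissolved, each of weight at most $2i$ in $\mathcal F$. The $m$ improved trees have each gained weight at least one, and the other surviving trees have their original weight.

It remains to remove the jumps. For a set $S$, let $\widehat S$ be $S$ together with both halves of every jump that has both ends in $S$. If $S$ is connected, then $\widehat S$ is $G$-connected. Replace every blob and core $S$ by $\widehat S$. By Lemma 5, distinct objects are still $s$-far, and so are non-adjacent nodes of a tree.

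We check (T3) for a blob $\widehat K$, with distance $s$ and $G^+=G$. By Lemma 5, an $r$-linkage $(L_t)$ of $K$ gives an $s$-linkage $(\widehat L_t)$ of $\widehat K$ that reaches whatever the former reached. A new vertex of $\widehat K$ lies on a half starting at some $u\in K$. Take a linkage $(L_t)$ reaching $u$ and add that half to $\widehat L_0$. Since $u\in L_0$, this jump contributes to no other $\widehat L_t$, so Lemma 5 again applies.

Finally, replace each core by a path of $G$ inside it between its terminals, and each zone by its original path. The result is an $s$-forest $\mathcal F'$. The counts above give items 1–3, and $(**)$ gives item 4. ∎

## 6. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Let $T,N$ be positive integers, to be chosen below. Put $D_t=320^{Tt}d$ for $0\le t\le N$, and $D=D_N$. By Section 2 we may assume pendant paths of length $D$. Write $\nu=\nu_d$.

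Since $\nu=\nu_{D_0}\ge\dots\ge\nu_{D_N}\ge0$, there is $t\in\{1,\dots,N\}$ with
$$\nu_{D_{t-1}}-\nu_{D_t}\le\nu/N.$$
Take a maximum family of pairwise $D_t$-far $A$-paths. For each $a\in A$ that is not an end of one of them, add the one-blob tree $\{a\}$. Because of the pendant paths, this is a $D_t$-forest $\mathcal F_0$. It has value $\nu_{D_t}$, weight $0$ and no lost vertices.

Apply Proposition 10 for $i=1,\dots,T$, obtaining forests $\mathcal F_i$ and integers $g_i,m_i$. Each $\mathcal F_i$ is a $D_{t-1}$-forest, so its value is at most $\nu_{D_{t-1}}\le\nu$. By item 1,
$$\gamma:=\sum_i g_i\le\nu/N.$$
Items 2 and 4 give, for every $i$,
$$\mu_{2D}\le\nu+3im_i+31T^2\gamma,$$
and item 3 gives
$$\sum_{i=1}^T m_i\le2\nu+14T^2\gamma.$$

(a) Take $T=\lceil e^{18/\varepsilon}\rceil$ and $N=\lceil62T^2/\varepsilon\rceil$. Then $31T^2\gamma\le\varepsilon\nu/2$ and $\sum_i m_i\le3\nu$. As $\sum_{i\le T}1/i\ge18/\varepsilon$, some $i$ satisfies $im_i\le\varepsilon\nu/6$. Hence $\mu_{2D}\le(1+\varepsilon)\nu$, and we may take $C_\varepsilon=2\cdot320^{TN}$.

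(b) Take $T=2k$ and $N=k$. Then $\gamma<1$, so $\gamma=0$ and $\sum_i m_i\le2\nu<T$. Some $m_i$ is therefore zero, and $\mu_{2D}\le\nu$. ∎

*Proof of Corollary 3.* Let $X$ attain $\mu_R$. From each component of $G-B(X,R)$ that meets $A$, add to $X$ all but one of its vertices in $A$. Since $n-1\le2\lfloor n/2\rfloor$, the resulting set has size at most $2\mu_R$. The balls of radius $R$ around its vertices meet every $A$-path. Now apply Theorem 2. ∎

## 7. Proof of Theorem 4

Put $h=2R+1$ and $n=2^h$. Let $\Gamma$ be the complete binary tree of height $h$, with leaves $x_1,\dots,x_n$ from left to right. At each $x_i$ attach two paths of length $h$, called *legs*, ending at new vertices $a_i$ and $b_i$. For each $i\notin\{n/2,n\}$, join $b_i$ to $a_{i+1}$ by a new path of length $h$, called a *link*. Let $G$ be this graph, and let $A$ consist of all the $a_i$ and $b_i$.

**We have $\nu_3<n$.** Suppose there are $n$ pairwise $3$-far $A$-paths. Then every vertex of $A$ is an end of one of them and an internal vertex of none. So the two legs at the ends of a link are either both used or both unused. The legs at $a_1,b_{n/2},a_{n/2+1},b_n$ are used.

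Let $v$ be a non-root vertex of $\Gamma$ with descendant leaves $x_i,\dots,x_j$. Call the legs at $a_i$ and $b_j$ its *extreme legs*, and call $v$ *good* if both are used. The other legs below $v$ are used in pairs, and no path ends in $\Gamma$. By parity, the edge from $v$ to its parent is used if and only if exactly one extreme leg of $v$ is used.

In particular, a path through a good vertex stays within the subtree of that vertex and its legs. So two good siblings cannot both lie on paths, as they would lie on different paths at distance $2$.

We claim that every good vertex $v$ lies on a path, by induction on its height. This is clear for leaves. If a good non-leaf $v$ lies on no path, then the edges to its children are unused, so by parity both children are good. By induction both lie on paths, which is impossible.

The two children of the root are good siblings, so we have a contradiction.

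**We have $\mu_R\ge n$.** Given $X$, it suffices to find $n-|X|$ disjoint $A$-paths avoiding the balls $B(x,R)$, $x\in X$.

A ball meets at most one link, and a ball meeting $\Gamma$ meets none. So if at least two balls meet $\Gamma$, then at least $(n-2)-(|X|-2)$ links survive, as required.

Suppose at most one ball meets $\Gamma$. Consider two families of $n$ disjoint $A$-paths:

- $\mathcal P_1$ consists of the paths from $a_i$ to $b_i$ formed by the two legs at $x_i$.
- $\mathcal P_2$ consists of the $n-2$ links, together with the paths from $a_1$ to $b_{n/2}$ and from $a_{n/2+1}$ to $b_n$ that use no link.

A ball missing $\Gamma$ is a path with at most $h$ vertices in $G-V(\Gamma)$, so it meets at most one member of each family. A ball meeting $\Gamma$ but containing no leaf of $\Gamma$ misses every member of $\mathcal P_1$. A ball containing a leaf of $\Gamma$ misses the root and all links, so it meets at most one member of $\mathcal P_2$.

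Thus, for one of the two families, every ball meets at most one member. At least $n-|X|$ members of that family survive. ∎
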